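\documentclass[aps,onecolumn,groupedaddress]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tU}{\tilde U}

\begin{document}

\title{Resummed quantum fluctuations and current reversals in overdamped ratchets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum corrections to ratchet currents at strong friction are usually obtained from a quantum Smoluchowski equation, truncated at first or second order in a fluctuation parameter $\lambda$. Here the stationary current is derived from the exact real-time dynamics of the Ohmic Caldeira-Leggett model, for any smooth periodic potential and any bias. The result is a double quadrature with a proven error bound. It sums all powers of $\lambda$ and includes the complete next order in the inverse friction, where a quantum correction to the mobility appears. The two second-order approximations of Maier and Ankerhold are shown to miss the correct $\lambda^2$ term by equal and opposite amounts. In supersymmetric potentials the current vanishes to all orders in $\lambda$, but a finite quantum current survives. For weak potentials with first and third harmonics it reverses when the thermal energy equals the recoil energy, independently of friction and driving amplitude.
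\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle in an asymmetric periodic potential drifts when it is rocked by a force of zero mean \cite{reimann_2002,hanggi_2009}. For a classical overdamped particle and slow rocking, the drift follows from the Stratonovich quadrature for a tilted potential \cite{risken}. Since it is a difference of two nearly opposite velocities, small corrections to the dynamics can change its sign.

For a quantum particle with a large damping constant $\gamma$, the standard tool is the quantum Smoluchowski equation (QSE) \cite{ankerhold_2001}. Its corrections are governed by a squared length $\lambda\propto\ln(\gamma)/\gamma$. The first-order QSE predicts shifted current reversals \cite{machura_2004} and remains in use \cite{liu_2026}. Maier and Ankerhold inferred higher-order coefficients from the equilibrium distribution \cite{maier_syst} and applied them to ratchets \cite{maier_ratchet}. In their calculation a locally harmonic $\lambda^2$ term largely undoes the first-order effect, and a locally anharmonic term restores it. No error estimate is available for either approximation.

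Other approaches start from the exact real-time series in the potential \cite{fisher_1985,eckern_1987}. For ratchets it has been evaluated to third order \cite{scheidl_2002,peguiron_2005,hamamoto_2019}, which requires weak barriers. Results to all orders exist for a single cosine. There one may use integrability \cite{fendley_1995}, or the approximate summation of Grabert, Ingold and Paul \cite{grabert_1998}, which at strong friction gives the classical current with a renormalized amplitude (see also \cite{ankerhold_2004}). A ratchet needs several harmonics, however. Their inclusion was named as an open problem in a recent experiment on overdamped Josephson junctions \cite{padniuk_2026}.

In this paper we obtain the current for a potential of arbitrary shape and height, to all orders in $\lambda$ and through second order in $1/\gamma$. No time-local evolution equation is assumed, and the remainder is bounded. The formula explains the alternating behavior found in \cite{maier_ratchet} and gives the correct second-order current. It also predicts a quantum ratchet current in potentials where every term of the $\lambda$ series vanishes.

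\section{Quantum Smoluchowski regime}\label{sec:model}

A particle of mass $m$ moves in an infinitely differentiable $L$-periodic potential $V(q)$ under a constant force $\eta$. It is coupled to a strictly Ohmic oscillator bath \cite{caldeira_1983} at inverse temperature $\beta$. With $k_L=2\pi/L$, we measure time in units of $\tau=m\gamma\beta/k_L^2$ and put
\begin{equation*}
 x=k_Lq\,,\qquad f=\beta\eta/k_L\,,\qquad U(x)=\beta V(q)=\sum_k U_k\,{\rm e}^{ikx}\,.
\end{equation*}
The Smoluchowski regime is the range in which both
\begin{equation*}
 \kappa=\frac{\hbar\beta}{\tau}=\frac{\hbar k_L^2}{m\gamma}\qquad\text{and}\qquad \mu=\frac{1}{\gamma\tau}
\end{equation*}
are small. Their ratio $\kappa/\mu=\hbar\beta\gamma$ is left arbitrary. In terms of the Matsubara frequencies $\nu_n=2\pi n/\kappa$, the parameter $\lambda$ of the QSE is given by
\begin{equation}\label{eq:ell}
 \ell\equiv\lambda k_L^2=\sum_{n\ge1}\frac{2}{\nu_n(1+\mu\nu_n)}
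 =\frac{\kappa}{\pi}\left[\Psi\!\left(1+\frac{\hbar\beta\gamma}{2\pi}\right)+C_{\rm E}\right],
\end{equation}
where $\Psi$ is the digamma function and $C_{\rm E}$ is Euler's constant. We do not assume that $\ell$ is small.

For $U=0$ the position operator obeys $\mu\ddot x+\dot x=f+\xi$. The Gaussian noise $\xi$ has the symmetrized spectrum
\begin{equation}\label{eq:spec}
 \kappa\omega\coth\frac{\kappa\omega}{2}=2+4\sum_{n\ge1}\frac{\omega^2}{\omega^2+\nu_n^2}\,,
\end{equation}
and $[x(t),x(0)]=-i\kappa G(t)$ for $t>0$, with $G(t)=\Theta(t)(1-{\rm e}^{-t/\mu})$. The potential is switched on at $t=0$ in this freely drifting, spatially uniform state. By Ehrenfest's theorem the mean velocity is
\begin{equation}\label{eq:vdef}
 v(f)=f-\lim_{T\to\infty}\frac1T\int_0^T\!dt\,\langle U'(x(t))\rangle\,.
\end{equation}

\subsection{The quantum part of the noise}

Following Stockburger and Mak \cite{stockburger_1999}, we separate the white part of (\ref{eq:spec}) from the rest. The rest displaces the particle by a real stationary Gaussian process $X=\sum_nX_n$. The $X_n$ are independent and have spectra $4/[(\omega^2+\nu_n^2)(1+\mu^2\omega^2)]$. We write $\E$ for the average over this process.

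The covariance $c(t)$ of $X$ is the convolution of $-(\kappa/\pi)\ln(1-{\rm e}^{-2\pi|t|/\kappa})$ with the normalized kernel ${\rm e}^{-|t|/\mu}/2\mu$. With $\theta=\max(\kappa/2\pi,\mu)$ it follows that
\begin{equation}\label{eq:c}
 0\le c(t)\le c(0)=\ell\,,\qquad \int_0^\infty\! c\,dt=\frac{\kappa^2}{12}\,,\qquad
 \int_0^\infty\! c^2dt\le C\kappa^3\,,\qquad \int_0^\infty\! t\,c\,dt\le C\kappa^2\theta\,.
\end{equation}
Throughout, $C$ denotes constants that do not depend on $\kappa$ or $\mu$.

The collection $Z=(X_n,\dot X_n)_{n\ge1}$ is a Markov process. Let $H$ be the Hilbert space of square-integrable functions of $Z$, with norm $|\cdot|$. The operators $S_th=\E[h(Z(-t))\,|\,Z(0)]$ form a contraction semigroup on $H$. We need two estimates:
\begin{equation}\label{eq:mix}
 \|S_t-\E\|\le3\,{\rm e}^{-t/2\theta}\,,\qquad
 |(S_t-\E){\rm e}^{ikX}|\le|k|\,\varsigma(t)\quad\text{with}\quad\int_0^\infty\!\varsigma\,dt\le\kappa\sqrt{3\theta}\,.
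\end{equation}
By time reversal they also hold for the adjoint of $S_t$.

To prove them, put $a=\nu_n$, $b=1/\mu$ and $r_n=\min(a,b)$. The pair $(\sqrt{ab}\,X_n,\dot X_n)$ has isotropic covariance. Its drift matrix is unitarily equivalent to a triangular matrix with diagonal entries $-a$, $-b$ and off-diagonal entry $2\sqrt{ab}$. By the Cauchy-Schwarz inequality, the exponential of this matrix has norm at most
\begin{equation*}
 {\rm e}^{-r_nt}+2\sqrt{ab}\int_0^t\!dt'\,{\rm e}^{-at'-b(t-t')}\le3\,{\rm e}^{-r_nt/2}\,.
\end{equation*}
On Hermite polynomials of a given degree, a Gaussian conditional expectation acts as the corresponding tensor power of its action on linear functions \cite{janson}. This gives the first estimate.

For the second, let $\varsigma(t)^2$ be the variance of $S_tX$. Then $|(S_t-\E){\rm e}^{ikX}|^2\le1-{\rm e}^{-k^2\varsigma^2}\le k^2\varsigma^2$, and $\varsigma^2\le9\sum_n{\rm e}^{-r_nt}\,\E X_n^2$. Since $\E X_n^2/r_n\le2/\nu_n^2$ and $\sum_n2/\nu_n^2=\kappa^2/12$,
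\begin{equation*}
 \Big(\int_0^\infty\!\varsigma\,dt\Big)^2\le2\theta\int_0^\infty\!\varsigma^2{\rm e}^{t/2\theta}dt\le3\theta\kappa^2\,.
\end{equation*}

\subsection{An exact integral equation}

Expand the Heisenberg operator ${\rm e}^{ik_0x(t)}$ in nested commutators with the potential, and let the $l$th commutator act at time $t-t_l$. Put
\begin{equation*}
 t_0=0\,,\qquad z(t')=\sum_lk_l\,G(t'-t_l)\,,\qquad s(y)=\frac2\kappa\sin\frac{\kappa y}{2}\,.
\end{equation*}
By the Weyl relations, each commutator contributes a factor $U_{k_l}s(k_lz(t_l))$. The Gaussian average of the remaining exponential vanishes unless $\sum_lk_l=0$, and (\ref{eq:spec}) splits it into two factors. One obtains
\begin{equation}\label{eq:series}
 \langle{\rm e}^{ik_0x(t)}\rangle=\sum_{N\ge0}\ \sum_{k_1+\dots+k_N=-k_0}\ \int\limits_{0<t_1<\dots<t_N<t}\ \prod_{l=1}^Ndt_l\,U_{k_l}s(k_lz(t_l))\;
 {\rm e}^{\int_0^\infty(ifz-z^2)dt'}\;\E\,{\rm e}^{i\sum_{l=0}^Nk_lX(-t_l)}\,.
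\end{equation}
This is the series of \cite{fisher_1985,eckern_1987,scheidl_2002}. It converges for all $t$ because $|s|\le2/\kappa$.

Between two vertices, $z$ relaxes towards the integer $p$ given by the sum of the preceding $k_l$. At a vertex, $p$ jumps by $k_l$ while $z$ is continuous. For a starting point $(p,z)$ we therefore define
\begin{equation*}
 z_t=p+(z-p)\,{\rm e}^{-t/\mu}\,,\qquad I_t=\int_0^tz_{t'}^2\,dt'\,,\qquad w_t=\exp\Big(if\int_0^tz_{t'}\,dt'-I_t\Big)\,.
\end{equation*}
On $H$-valued functions $\chi(p,z)$ we introduce the operators
\begin{equation*}
 {\cal F}\chi(p,z)=\sum_kU_k\,s(kz)\,{\rm e}^{ikX}\chi(p+k,z)\,,\qquad
 K_\sigma\chi(p,z)=\int_0^\infty\!dt\,{\rm e}^{-\sigma t}w_t\,S_t\,{\cal F}\chi(p,z_t)\,.
\end{equation*}
By the Markov property, the Laplace transform of (\ref{eq:series}) is a Neumann series in $K_\sigma$. For large $\sigma$ it converges uniformly and gives
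\begin{equation}\label{eq:int}
 \sigma\!\int_0^\infty\!dt\,{\rm e}^{-\sigma t}\langle{\rm e}^{ikx(t)}\rangle=\E\big[{\rm e}^{ikX}\chi_\sigma(k,0)\big]\,,\qquad
 \chi_\sigma=\delta_{p0}\,{\rm e}^{i\mu fz-\mu z^2/2}+K_\sigma\chi_\sigma\,.
\end{equation}
No approximation has been made so far.

\section{Transport in adiabatically driven ratchets}\label{sec:transport}

As in \cite{machura_2004,maier_ratchet}, the force switches adiabatically between two opposite values. The ratchet current is then $\bar v=[v(f)+v(-f)]/2$, so it suffices to determine $v(f)$. Define a smoothed potential, an effective potential and a mobility by
\begin{equation}\label{eq:coeff}
 \tU(x)=\sum_kU_k\,{\rm e}^{-\ell k^2/2}\,{\rm e}^{ikx}\,,\qquad
 \Phi=\tU-\frac{\kappa^2}{48}\,\tU''^2\,,\qquad
 M=1+\mu\,\tU''+\frac{\kappa^2}{24}\,\tU''''\,.
\end{equation}

\medskip\noindent
{\bf Main result.} {\em Fix $U$ and $f_0>0$. There are constants $\epsilon,C>0$ such that, for all $0<\kappa,\mu<\epsilon$ and $|f|\le f_0$, the limit (\ref{eq:vdef}) exists and}
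\begin{equation}\label{eq:main}
 \left|\,v(f)-\frac{2\pi\,(1-{\rm e}^{-2\pi f})}{\displaystyle\int_0^{2\pi}\!dx\int_x^{x+2\pi}\!dy\;M(y)^{-1}\,{\rm e}^{\Phi(y)-\Phi(x)-f(y-x)}}\,\right|\le C\,R\,,\qquad R=\kappa^3+\mu^2+\mu\ell\,.
\end{equation}

\medskip
The remainder is of higher order than the terms retained. Indeed, (\ref{eq:ell}) gives $\mu\ell\le C\kappa^{3/2}\mu^{1/2}$, so that $R\le C(\kappa^2+\mu)^{5/4}$. At fixed temperature and mass, $R$ is of order $\ln(\gamma)/\gamma^3$. The bound is uniform in $\ell$.

In physical units, let $V_\lambda=\exp(\lambda\partial_q^2/2)V$. Then the current is that of a classical overdamped particle with potential and mobility
\begin{equation*}
 V_\lambda-\frac{\hbar^2\beta}{48m^2\gamma^2}\,V_\lambda''^2\qquad\text{and}\qquad
 \frac1{m\gamma}\left[1+\frac{V_\lambda''}{m\gamma^2}+\frac{\hbar^2\beta}{24m^2\gamma^2}\,V_\lambda''''\right].
\end{equation*}
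Several ingredients are familiar. Gaussian smoothing is used for equilibrium effective potentials \cite{feynman_1986}, and for one harmonic it is the renormalization of \cite{grabert_1998}. The term in $V_\lambda''^2$ also occurs in the quantum enhancement of escape rates \cite{wolynes_1981,maier_syst}. The term in $\mu$ is the classical inertial correction \cite{wilemski_1976,skinner_1979}. The last term of $M$ is, to our knowledge, new, as are the combined formula and its error bound. That term vanishes for harmonic potentials and leaves the zero-current distribution unchanged, so neither of these tests can reveal it.

The proof has three steps. We first bound the solution of (\ref{eq:int}), then eliminate the fast variables, and finally evaluate the current.

\subsection{A uniform bound}

Let $\chi$ be continuously differentiable in $z$, with norm $\|\chi\|=\sup|\chi|+\sup|\partial_z\chi|$. We show that, for small $\kappa$ and $\mu$ and all $\sigma\ge0$,
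\begin{equation}\label{eq:apriori}
 \|\chi\|\le C\,\|(1-K_\sigma)\chi\|\,.
\end{equation}
Put $u_p=\E\chi(p,p)$ and
\begin{equation*}
 a_1=\sup|\partial_z\chi|\,,\qquad a_2=\sup_p|\chi(p,p)-u_p|\,,\qquad a_3=\sup_p|u_p|\,.
\end{equation*}
From $|s(y)|\le|y|$ we have $|{\cal F}\chi|\le C|z|\,\|\chi\|$ and $|\partial_z{\cal F}\chi|\le C(1+|z|)\|\chi\|$.

(i) Consider $\int|z_t|\,{\rm e}^{-I_t/2}dt$, and note that $\int z_t^2\,{\rm e}^{-I_t/2}dt\le2$. While $|z_t-p|>1/2$, the speed $|\dot z_t|$ exceeds $1/2\mu$. Splitting at $|z_t|=\mu^{-1/3}$ shows that these times contribute at most $4\mu^{1/3}$. The remaining times contribute at most $4$ if $p\ne0$, because then $|z_t|\le2z_t^2$, and at most $\mu/2$ if $p=0$. At those times $|\chi(p+k,z_t)|\le a_2+a_3+(|k|+1)a_1$. Hence
\begin{equation*}
 \sup|K_\sigma\chi|\le C(a_1+a_2+a_3)+C\mu^{1/3}\|\chi\|\,.
\end{equation*}

(ii) The Cauchy-Schwarz inequality gives $|\partial_z\ln w_t|\le\sqrt{2\mu I_t}+\mu|f|$ and $\int|z_t|\,{\rm e}^{-I_t}{\rm e}^{-t/\mu}dt\le\sqrt\mu$. Together with $\partial_zz_t={\rm e}^{-t/\mu}$ and the integral bounded in (i), this yields
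\begin{equation*}
 \sup|\partial_zK_\sigma\chi|\le C\sqrt\mu\,\|\chi\|\,.
\end{equation*}

(iii) On the diagonal $z=p$ one has $z_t\equiv p$, and $K_\sigma\chi(0,0)=0$. For $p\neq0$, (\ref{eq:mix}) gives
\begin{equation*}
 |(1-\E)K_\sigma\chi(p,p)|\le\frac{C|p|\,\|\chi\|}{p^2+1/2\theta}\le C\sqrt\theta\,\|\chi\|\,.
\end{equation*}

(iv) We use $|s(y)-y|\le\kappa y^2/2$ and $\E\,{\rm e}^{ikX}={\rm e}^{-\ell k^2/2}$ to obtain
\begin{equation*}
 |\E K_\sigma\chi(p,p)-(K^0u)_p|\le C(a_1+a_2+\kappa\|\chi\|)\,,\qquad
 (K^0u)_p=\frac{p\sum_kk\tU_ku_{p+k}}{\sigma+p^2-ifp}\,,
\end{equation*}
where $(K^0u)_0=0$. The operator $K^0$ is compact on bounded sequences. A solution of $u=K^0u$ decays faster than any power of $p$. It thus represents a smooth periodic $\rho$ of zero integral with $\sigma\rho=[(\tU'-f)\rho+\rho']'$. The classical Smoluchowski operator has no positive eigenvalue, and its null vector has nonzero integral. So $\rho=0$, and $1-K^0$ is invertible. The inverse is uniformly bounded, since $K^0$ is norm continuous on the compact set $\sigma,\ell\in[0,\infty]$, $|f|\le f_0$.

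Now write $\chi=K_\sigma\chi+h$. Steps (ii), (iii), (iv) and (i) bound $a_1$, $a_2$, $a_3$ and $\sup|\chi|$ in turn. The outcome is $\|\chi\|\le C\|h\|+C(\kappa^{1/2}+\mu^{1/3})\|\chi\|$, which proves (\ref{eq:apriori}). The estimate is uniform when $U$ is scaled by a factor in $[0,1]$. By the method of continuity, $1-K_\sigma$ is therefore invertible.

Both sides of the first equation in (\ref{eq:int}) are analytic near the positive $\sigma$ axis, so it holds for all $\sigma>0$. Moreover, $K_\sigma$ is norm continuous at $\sigma=0$. Indeed, the time integrals in (i) and (ii) have tails that are small uniformly in $p$ and $z$, because $I_t\ge(t-2\mu)/4$ for $p\ne0$ and $|z_t|\le{\rm e}^{-t/2\mu}\sqrt{2I_t/t}$ for $p=0$. The bounded function $\langle U'(x(t))\rangle$ thus has an Abel limit. By the Hardy-Littlewood Tauberian theorem, its time average has the same limit. From now on $\chi$ denotes the solution of (\ref{eq:int}) at $\sigma=0$. It satisfies $\|\chi\|\le C$ and $\chi(0,0)=1$.

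\subsection{Elimination of the fast variables}

Put $\Gamma_k(p)=\E[{\rm e}^{ikX}\chi(p+k,p)]$. Averaging (\ref{eq:int}) on the diagonal gives the exact relation
\begin{equation}\label{eq:exact}
 (p-if)\,u_p-\sum_kU_k\,\frac{s(kp)}{p}\,\Gamma_k(p)=-iv\,\delta_{p0}\,.
\end{equation}
For $p=0$ the quotient is read as $k$, and the relation is (\ref{eq:vdef}).

In this subsection $O(\cdot)$ includes a factor that grows at most polynomially in $z$ and in the integer labels. Sums over $k$ remain convergent because $U$ is smooth. Let $\delta=\kappa^{3/2}+\mu$. Then $\kappa\sqrt\theta$ and $\theta^2$ are at most $C\delta$, and $\delta^2\le2R$. With $j=p+k$ and $y_j=\chi(j,j)-u_j$,
\begin{equation}\label{eq:split}
 \Gamma_k(p)={\rm e}^{-\ell k^2/2}u_j+\E[{\rm e}^{ikX}y_j]-\int_p^j\!dz\;\E[{\rm e}^{ikX}\partial_z\chi(j,z)]\,.
\end{equation}

Exact expressions for the last two terms follow from (\ref{eq:int}). Using
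\begin{equation*}
 \partial_z\ln w_t=\mu(if-j-z)-\mu\,{\rm e}^{-t/\mu}(if-j-z_t)\,,
\end{equation*}
we find
\begin{align}
 y_j&=\int_0^\infty\!dt\,{\rm e}^{-(j^2-ifj)t}\sum_{k'}U_{k'}s(k'j)\,(S_t-\E)\big[{\rm e}^{ik'X}\chi(j+k',j)\big]\,,\label{eq:y}\\
 \partial_z\chi(j,z)&=\mu(if-j-z)\,\chi(j,z)+\int_0^\infty\!dt\,w_t\,{\rm e}^{-t/\mu}S_t\big[\partial_z{\cal F}\chi-\mu(if-j-z_t){\cal F}\chi\big](j,z_t)\,.\label{eq:dz}
\end{align}
Equation (\ref{eq:dz}) shows that $\partial_z\chi=O(\mu)$. Equation (\ref{eq:y}) and the first estimate in (\ref{eq:mix}) give $y_j=O(\theta)$. Hence $\chi(j,z)=u_j+O(\theta)$. We insert this into (\ref{eq:y}) and use both estimates in (\ref{eq:mix}), which gives $y_j=O(\kappa\sqrt\theta+\theta^2)$. Therefore
\begin{equation}\label{eq:flat}
 \chi(j,z)=u_j+O(\delta)\,.
\end{equation}

For the second term of (\ref{eq:split}), the adjoint form of (\ref{eq:mix}) gives $|\E[{\rm e}^{ikX}(S_t-\E)h]|\le|k|\,\varsigma(t)\,|h|$. Replacing $\chi$ by $u$ in (\ref{eq:y}) thus changes that term by $O(\delta^2)$. What remains is the Gaussian average
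\begin{equation}\label{eq:gauss}
 \E\big[{\rm e}^{ikX}(S_t-\E){\rm e}^{ik'X}\big]={\rm e}^{-\ell(k^2+k'^2)/2}\big({\rm e}^{-kk'c(t)}-1\big)\,.
\end{equation}
Since $c\le\ell$, its modulus is at most $|kk'|c$, and linearizing it in $c$ causes an error of at most $(kk'c)^2/2$. With (\ref{eq:c}) we obtain
\begin{equation}\label{eq:term2}
 \E[{\rm e}^{ikX}y_j]=-\frac{\kappa^2}{12}\,{\rm e}^{-\ell k^2/2}\,k\,j\sum_{k'}k'^2\tU_{k'}u_{j+k'}+O(\delta^2)\,.
\end{equation}
In particular, (\ref{eq:exact}) implies
\begin{equation}\label{eq:lead}
 (j-if)u_j-\sum_{k'}k'\tU_{k'}u_{j+k'}=-iv\,\delta_{j0}+O(\kappa^2+\mu)\,.
\end{equation}

For the third term of (\ref{eq:split}), we use $w_t=1+O(t)$ and (\ref{eq:flat}). The square bracket in (\ref{eq:dz}) equals $\sum_{k'}k'U_{k'}{\rm e}^{ik'X}u_{j+k'}+O(\delta)$, and (\ref{eq:gauss}) is $O(\ell)$. Hence
\begin{align*}
 \E[{\rm e}^{ikX}\partial_z\chi(j,z)]&=\mu\,{\rm e}^{-\ell k^2/2}\Big[(if-j-z)u_j+\sum_{k'}k'\tU_{k'}u_{j+k'}\Big]+O(R)\\
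 &=\mu\,{\rm e}^{-\ell k^2/2}\big[iv\,\delta_{j0}-z\,u_j\big]+O(R)\,,
\end{align*}
where the second line uses (\ref{eq:lead}). Collecting terms,
\begin{equation*}
 \Gamma_k(p)={\rm e}^{-\ell k^2/2}\Big\{u_j-\frac{\kappa^2}{12}\,kj\sum_{k'}k'^2\tU_{k'}u_{j+k'}+\mu k\Big[\Big(p+\frac k2\Big)u_j-iv\,\delta_{j0}\Big]\Big\}+O(R)\,.
\end{equation*}

We insert this into (\ref{eq:exact}), together with $s(kp)/p=k-\kappa^2k^3p^2/24+O(\kappa^4)$. Let $\rho$ be the periodic distribution with $\int{\rm e}^{ipx}\rho\,dx=u_p$. Integrals without limits extend over one period. With $J=v/2\pi$ and $g=f-\tU'$, the result reads
\begin{equation}\label{eq:real}
 J=g\rho-\rho'+\frac{\kappa^2}{24}\Big[(\tU'''\rho)''-2\tU''(\tU''\rho)'\Big]+\mu\Big[J\tU''-\tU''\rho'-\tfrac12\tU'''\rho\Big]+r\,.
\end{equation}
The Fourier coefficients of $r$ are bounded by $CR$ times a fixed power of $1+|p|$. Its integral against a smooth function is therefore of order $R$.

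\subsection{The stationary current}

Let $P$ be the normalized classical density in the smoothed potential, so that $gP-P'=J_0$, and put $v_0=2\pi J_0$. For any smooth periodic $\varphi$, the equation $\psi''+g\psi'=\varphi-\int\varphi P$ has a smooth periodic solution by the Fredholm alternative. Its derivatives are bounded uniformly in $\ell$ and $|f|\le f_0$. Integrating (\ref{eq:real}) against $\psi'$ gives
\begin{equation*}
 \int\varphi\,(\rho-P)=\int\psi'\,(g\rho-\rho')=O(\kappa^2+\mu)\,.
\end{equation*}
The choice $\varphi=-g/2\pi$ yields a normalized function $Q=1/2\pi+\psi'$ with $gQ+Q'=J_0$.

We now integrate (\ref{eq:real}) against $Q$. The first two terms give $J_0$, so $J-J_0=O(\kappa^2+\mu)$. In the square brackets we may then replace $\rho$ by $P$ and $J$ by $J_0$, with an error of order $R$. The resulting integrals simplify by means of $P_\pm=P\pm Q$, which obey
\begin{equation}\label{eq:ident}
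 (PQ)'=J_0P_-\,,\qquad P_+'=gP_-\,,\qquad P_-'=gP_+-2J_0\,.
\end{equation}

In the inertial bracket, the last two terms contribute
\begin{equation*}
 \frac12\int g'\,(QP'-PQ')=\frac12\int g'\,(2gPQ-J_0P_+)=\frac{J_0}{2}\int(-g^2P_-+g^2P_-)=0\,.
\end{equation*}
Only $J_0\int\tU''Q$ remains.

In the quantum bracket, repeated use of $P'=gP-J_0$ gives
\begin{equation*}
 -(g''P)''-2g'(g'P)'=-h_1'P+J_0h_2\,,
\end{equation*}
with
\begin{equation*}
 h_1=g'''+2gg''+\tfrac12g'^2+g^2g'\,,\qquad h_2=2g'''+gg''+2g'^2\,.
\end{equation*}
Its integral against $Q$ is $J_0\int(h_1P_-+h_2Q)$. By (\ref{eq:ident}),
\begin{align*}
 \int(h_1P_-+h_2Q)&=\int\Big[\big(\tfrac32g''+gg'\big)P_+'-\tfrac12g'^2P_-+\big(g'''+\tfrac12gg''+g'^2\big)P_+\Big]\\
 &=-\frac12\int\Big[g'^2P_-+(g'''+gg'')P_+\Big]=-\int\Big[\tfrac12g'^2P_-+g'''Q\Big]\,.
\end{align*}
The last step uses $\int gg''P_+=\int g''P_-'=-\int g'''P_-$. Altogether,
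\begin{equation}\label{eq:lin}
 v=v_0\left\{1+\int\Big[\Big(\mu\tU''+\frac{\kappa^2}{24}\tU''''\Big)Q-\frac{\kappa^2}{48}\,\tU''^2\,(P-Q)\Big]\right\}+O(R)\,.
\end{equation}

Finally, the quotient in (\ref{eq:main}) equals $2\pi J_*$, where $J_*/M=(f-\Phi')P_*-P_*'$ for a normalized periodic $P_*$. Integrating this equation against $Q$ and using (\ref{eq:ident}) gives
\begin{equation*}
 J_*=J_0\Big\{1+\int\big[(M-1)Q+(\Phi-\tU)P_-\big]\Big\}+O\big((\kappa^2+\mu)^2\big)\,.
\end{equation*}
This agrees with (\ref{eq:lin}) and completes the proof of (\ref{eq:main}).

\section{Results and discussion}

\subsection{The series in $\lambda$}

For $\hbar\beta\gamma\gg1$, the $\kappa^2$ terms are smaller than $\ell^2$ by two powers of $\ln(\hbar\beta\gamma)$. The series studied in \cite{maier_ratchet} is therefore to be compared with the expansion of $v_0$ in $\ell$.

Take $f>0$; negative $f$ follows by reflection. Then
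\begin{equation*}
 \frac{2\pi}{v_0}=\int_0^{2\pi}\!dx\,{\cal A}(x)\int_x^\infty\!dy\,{\cal B}(y)\,,\qquad{\cal A}=\frac1{\cal B}={\rm e}^{-\tU+fx}\,.
\end{equation*}
The operator $\partial^2$ commutes with the inner integration and can be moved from one factor to the other. Order by order in $\ell$, we may thus replace ${\cal A}$ by ${\rm e}^{\ell\partial^2/2}{\cal A}$ and ${\cal B}$ by ${\rm e}^{-\ell\partial^2/2}{\cal B}$. With $\phi=U-fx$, the new factors are, up to $O(\ell^3)$,
\begin{align*}
 -\ln{\cal A}&=\phi+\ell\big(\phi''-\tfrac12\phi'^2\big)+\ell^2\big(\tfrac12\phi'^2\phi''-\tfrac14\phi''^2-\phi'\phi'''+\tfrac12\phi''''\big)\,,\\
 \ln{\cal B}&=\phi-\tfrac12\ell\,\phi'^2+\ell^2\big(\tfrac12\phi'^2\phi''+\tfrac14\phi''^2\big)\,.
\end{align*}

The velocity formula of \cite{maier_ratchet}, with its inner integral taken from $q$ to $q+L$, has the same form with ${\cal A}={\rm e}^{-\bar\psi}/D_2$ and ${\cal B}={\rm e}^{\bar\psi}/d$. In our units, and with the bias included in the potential, the coefficients used there are
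\begin{equation*}
 \bar\psi=\phi-\tfrac12\ell\phi'^2+\tfrac12\ell^2\phi'^2\phi''\,,\qquad d=1-\tfrac14\ell^2\phi''^2\,,\qquad
 D_2^{-1}=1-\ell\phi''+\ell^2\big(\tfrac34\phi''^2+\zeta\,\phi'\phi'''\big)\,.
\end{equation*}
Here $\zeta=0$ for the locally harmonic approximation and $\zeta=1$ for the locally anharmonic one. These coefficients reproduce ${\cal B}$ and all first-order terms, which confirms the first-order QSE for the stationary current. In $-\ln{\cal A}$, however, they lack the term $\ell^2[\tfrac12\phi''''-(1-\zeta)\phi'\phi''']$.

A relative change of ${\cal A}$ enters $1/v_0$ with weight $P$. At lowest order, stationarity gives $\int\phi'\phi'''P=\int U''''P$. The two approximate velocities are therefore
\begin{equation}\label{eq:mean}
 v^{(\zeta)}=v_0\Big[1+\big(\tfrac12-\zeta\big)\,\ell^2\!\int U''''P\Big]+O(\ell^3)\,.
\end{equation}
{\em The correct current at order $\lambda^2$ is the arithmetic mean of the locally harmonic and locally anharmonic results.} This holds for every potential and bias. The anharmonic approximation is thus no more accurate than the harmonic one. The swing between them comes from retaining $V'V'''$ while dropping $V''''$, which is of the same order in a periodic potential. Equation (\ref{eq:main}) requires no such truncation.

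\subsection{Current reversals induced by $\lambda$}

In $v_0$, the only effect of quantum fluctuations is to multiply the $k$th harmonic by ${\rm e}^{-\ell k^2/2}$. For weak barriers this locates the reversal in closed form.

Write $2\pi Q=\sum_nQ_n{\rm e}^{inx}$ and $d_n=1/(n-if)$. Then
\begin{equation}\label{eq:rec}
 Q_0=1\,,\qquad Q_n=d_n\sum_kk\,\tU_k\,Q_{n-k}\quad(n\ne0)\,.
\end{equation}
The coefficients of $P$ obey the same recursion with $-d_n^*$ in place of $d_n$. Since $Q$ is the stationary density for the force $-g$, we have $v_0(-f,-\tU)=-v_0(f,\tU)$. The part $\bar v_0$ of $v_0$ that is even in $f$ is therefore odd in $\tU$. We iterate (\ref{eq:rec}) twice in $v_0=f-\int\tU'Q$ and symmetrize, which gives
\begin{equation*}
 \bar v_0=\frac{if^2}{6}\sum_{k_1+k_2+k_3=0}\big(6f^2+k_1^2+k_2^2+k_3^2\big)\prod_{l=1}^3\frac{k_l\tU_{k_l}}{k_l^2+f^2}+O(\tU^5)\,.
\end{equation*}

For a potential with only the first two harmonics, the current at this order is reduced by the factor ${\rm e}^{-3\ell}$ and keeps its sign. The potential with three harmonics studied in \cite{machura_2004,maier_ratchet} is
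\begin{equation*}
 U=A\,[\sin x+0.4\sin(2x-1.8\pi)+0.3\sin(3x-2.7\pi)]\,.
\end{equation*}
For it we find
\begin{equation*}
 \bar v_0=-\frac{0.6\,A^3f^2}{(1+f^2)(4+f^2)}\left[{\rm e}^{-3\ell}\cos\frac\pi5-0.3\,{\rm e}^{-7\ell}\,\frac{6f^2+14}{f^2+9}\,\cos\frac\pi{10}\right]+O(A^5)\,.
\end{equation*}
In the limit of small $A$ the reversal occurs at
\begin{equation*}
 f^2=\frac{9b-14}{6-b}\,,\qquad b=\frac{\cos(\pi/5)}{0.3\cos(\pi/10)}\,{\rm e}^{4\ell}\approx2.84\,{\rm e}^{4\ell}\,.
\end{equation*}
It moves monotonically from $f\approx1.9$ in the classical case to $f\approx3.6$ at $\lambda/L^2=0.0025$, the value used in \cite{maier_ratchet}. It disappears at $b=6$, that is, at $\lambda/L^2\approx0.0047$. For higher barriers one uses (\ref{eq:main}) directly.

\subsection{A quantum current in supersymmetric potentials}

A potential with $U(x+\pi)=-U(x)$ is called supersymmetric. Such a potential carries no classical overdamped ratchet current, even if it has no inversion center \cite{reimann_2001,cubero_2016}. Inertia is known to lift this restriction \cite{reimann_2002}. Smoothing preserves supersymmetry, so $\bar v_0=0$ to all orders in $\lambda$.

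Reversing $f$ turns $P(x)$ into $Q(x+\pi)$ and $Q(x)$ into $P(x+\pi)$. Equation (\ref{eq:lin}) then gives, for any barrier height,
\begin{equation}\label{eq:susy}
 \bar v=\frac{v_0}{2}\int\Big[\mu\,\tU''P_++\frac{\kappa^2}{24}\big(\tU''''P_+-\tU''^2P_-\big)\Big]+O(R)\,.
\end{equation}

To see that the quantum term does not vanish, take a weak potential with first and third harmonics only. By (\ref{eq:rec}), every monomial in the $\tU_k$ enters these integrals with a purely imaginary coefficient. The lowest contribution is thus proportional to $Y={\rm Im}(\tU_1^3\tU_3^*)$. It arises from the following terms of $Q$ and their counterparts in $P$:
\begin{align*}
 Q_2&:\ \ \tU_1^2\,d_1d_2\,, & Q_{-2}&:\ \ -3\tU_1\tU_{-3}\,d_{-2}(d_1+d_{-3})\,,\\
 Q_3&:\ \ \tU_1^3\,d_1d_2d_3\,, & Q_{-1}&:\ \ -3\tU_1^2\tU_{-3}\,d_{-1}(d_1d_2+d_1d_{-2}+d_{-3}d_{-2})\,.
\end{align*}
With $D=(1+f^2)(4+f^2)(9+f^2)$, they give at fourth order
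\begin{equation*}
 \int\tU''P_+=480\,\frac{fY}{D}\,,\qquad\int\tU''''P_+=(288f^2-3648)\frac{fY}{D}\,,\qquad\int\tU''^2P_-=(288f^2+2112)\frac{fY}{D}\,.
\end{equation*}
The terms $288f^2$ cancel in (\ref{eq:susy}), which leaves
\begin{equation}\label{eq:recoil}
 \bar v=\frac{120\,(2\mu-\kappa^2)\,f^2\;{\rm Im}(\tU_1^3\tU_3^*)}{(1+f^2)(4+f^2)(9+f^2)}+O\big((\kappa^2+\mu)\tU^6\big)+O(R)\,.
\end{equation}

The inertial and quantum currents thus have opposite signs and the same dependence on the driving amplitude. Since $\kappa^2/\mu=\beta\hbar^2k_L^2/m$, for weak barriers and large friction the current reverses at
\begin{equation*}
 k_{\rm B}T=\frac{\hbar^2k_L^2}{2m}\,.
\end{equation*}
This is the recoil energy, which contains neither the friction nor the bias. For a Josephson junction of capacitance $C_J$ it is the charging energy $2e^2/C_J$. Below this temperature the quantum term determines the direction of transport.

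The truncated QSEs do not capture this effect. By (\ref{eq:mean}) they predict currents $\pm\tfrac14\ell^2v_0\int U''''P_+$ in a supersymmetric potential. These are spurious, and for $\hbar\beta\gamma\gg1$ they generically exceed the true current by a factor of order $\ln^2(\hbar\beta\gamma)$.

\section{Summary}

We have derived the stationary current of a strongly damped quantum particle in a tilted periodic potential from the exact real-time dynamics. All powers of $\lambda$ sum to a Gaussian smoothing of the potential. The next order adds one local term to the potential and two to the mobility, and the remainder is bounded in (\ref{eq:main}). The correct $\lambda^2$ current lies exactly halfway between the two approximations of \cite{maier_ratchet}. Supersymmetric potentials carry a quantum current that is absent from the whole $\lambda$ series. For weak first and third harmonics, it produces a reversal at the recoil energy.

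The derivation assumes a strictly Ohmic bath and static or adiabatic driving. The constant in the error bound depends on $\beta V$ and has not been evaluated. The result therefore does not extend to $T\to0$ at fixed friction, where tunneling takes over.

\end{document}
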